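\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\Area}{Area}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nm}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Reducible cubic forms and parity, without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N32, 11N37}

\begin{document}

\begin{abstract}
We give a short proof of Helfgott's estimate for the mean of the Liouville
function on a reducible binary cubic form. The only deep input is Davenport's
bound for exponential sums. A variant of the argument saves an arbitrary power
of the logarithm.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ be Liouville's function, that is, the completely multiplicative
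function on $\Z$ with $\lambda(0)=0$, $\lambda(-1)=1$ and $\lambda(p)=-1$ for
every prime $p$. A conjecture going back to Chowla \cite{Ch} predicts that
$\lambda(f(x,y))$ has mean zero for every integral binary form $f$ other than a
constant times a square. The cubic case was settled by Helfgott
\cite{He,Heirr}. For $f$ reducible, he proved (\cite{He}, Theorems 3.3 and 4.2)
that
\begin{equation}\label{eq:main}
\sum_{(x,y)\in S\cap L}\lambda(f(x,y))\ll_{f,\alpha}
\frac{\log\log N}{\log N}\,\frac{\Area(S)}{[\Z^2:L]}+\frac{N^2}{(\log N)^\alpha}
\end{equation}
for every $\alpha>0$, every $N\ge3$, every convex set $S\subset[-N,N]^2$ and
every lattice coset $L\subset\Z^2$.

Products of three linear forms are now well known to yield to the circle
method (cf.\ \cite{GT}); we include the argument in \S\ref{sec:split} and claim
no novelty for it. The difficulty lies with forms that have an irreducible
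quadratic factor. For these, \cite{He} combines a Rosser--Iwaniec sieve over a
quadratic field with a Bombieri--Vinogradov theorem for $\lambda$.
Frantzikinakis and Host \cite{FH} later allowed any number of linear factors
and more general multiplicative functions, but obtained no rate of decay.

We prove (\ref{eq:main}) in \S\S\ref{sec:prelim}--\ref{sec:quad} using neither
a sieve nor the Bombieri--Vinogradov theorem. We keep Helfgott's plan of
splitting a factor off the quadratic form and applying Cauchy's inequality,
but carry out each step differently. Say $f=y(x^2-Dy^2)$. We weight
$z=x+y\sqrt D$ by a sum of terms $\log p$, one for each prime of degree one
dividing $z$, leaving out those $p$ that are within a power of $\log N$ of $1$,
$N$ or $N^2$. This weight is at most $2\log N+O(1)$, and its mean is smaller by
only $O(\log\log N)$. It is therefore almost constant, and can take the place of
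the sieve. The pigeonhole principle turns the weighted sum into bilinear forms,
with no mention of class groups, units or the sign of $D$. These forms are
bounded by shifting one variable and applying Parseval's identity.

The individual devices have a history. Logarithmic weights were used to make
sums of multiplicative functions bilinear by Montgomery and Vaughan \cite{MV1}.
Controlling the largest primes by subtraction is Chebyshev's method, as in
\cite{Ho}. Our use of the pigeonhole principle is Thue's lemma, and the shift
is in the manner of Vinogradov. Bilinear forms like ours occur in the work of
Fouvry and Iwaniec on Gaussian primes \cite{FI} and in its extensions
\cite{La,LSX}. Green and Sawhney \cite{GS} (see also \cite{AW}) bound more
general ones, in the same range as Lemma \ref{lem:bil}, by shifts and Gowers
norms. Our lemma is an elementary relative of their estimate.

In \S\ref{sec:sharp}, which is not needed for (\ref{eq:main}), we show that the
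same lemma, together with Vaughan's identity and some ideal theory, removes the
first term from (\ref{eq:main}). We do not treat the twisted sums of \cite{He},
\S5.

\section{Preliminaries}\label{sec:prelim}

We write $e(t)=e^{2\pi it}$ and $|(x,y)|=\max(|x|,|y|)$, and $\tau$ is the
divisor function. Implied constants may depend on $f$ and on the exponents
$\alpha$, $A$, $\epsilon$. As in \cite{He}, they are ineffective. We may always
take $N$ to be large.

\subsection{Normal forms}\label{subs:normal}
A reducible cubic form can be written as $f=c\cdot g\circ\gamma$, where
$c\in\Q^*$, $\gamma\in\mathrm{GL}_2(\Q)$ and $g$ is one of
\[
xy(x+y),\qquad x^2(x+y),\qquad (x+y)^3,\qquad y(x^2-Dy^2),
\]
with $D$ a non-square integer. (In the last case, take the linear factor as $y$
and complete the square.) By homogeneity we may suppose that $\gamma$ has
integer entries. Then $\lambda\circ f=\pm\lambda\circ g\circ\gamma$ with a fixed
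sign. Replacing $S$, $L$ by $\gamma S$, $\gamma L$ multiplies $N$ by a constant
and leaves $\Area(S)/[\Z^2:L]$ unchanged. So it is enough to consider $f=g$.

\subsection{Convex sets and lattices}\label{subs:convex}
Throughout, $\Omega=S\cap L$, and $q=[\Z^2:L]$ is the index of the lattice of
which $L$ is a coset. Thus $L+q\Z^2=L$. The points of $L$ are given by
\begin{equation}\label{eq:herm}
y=y_0+dt,\qquad x\equiv x_0+\rho t \pmod m\qquad (t\in\Z)
\end{equation}
for some integers $x_0,y_0,\rho$ and $d,m\ge1$ with $dm=q$. Hence
$\#\Omega\ll N^2/q+N$, and in all our theorems we may assume that
$q\le(\log N)^\alpha$.

The boundary of $S$ has length at most $8N$. So, for $1\le r\ll N$, the points
within distance $r$ of it form a set of area $O(rN)$ containing $O(rN)$ integer
points. This has two consequences. First, let $K\le N$ be a positive integer and
cut $[-N,N]^2$ into $K^2$ equal squares. Then $S$ is the disjoint union of some
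of these squares and a set with $O(N^2/K)$ integer points. Second, if $\Lambda$
is a coset of a lattice containing two independent vectors of length at most
$r\le N$, then
\begin{equation}\label{eq:count}
\#(S\cap\Lambda)=\frac{\Area(S)+O(rN)}{[\Z^2:\Lambda]} .
\end{equation}
Indeed, tile the plane by translates of the half-open parallelogram on these
two vectors. The number of points of $\Lambda$ in a tile is its area divided by
$[\Z^2:\Lambda]$, and the tiles meeting the boundary of $S$ have total area
$O(rN)$.

\subsection{Classical estimates}
Davenport (\cite{Da}; \cite{IK}, Theorem 13.10) proved that
$\sum_{n\le X}\mu(n)e(n\theta)\ll X(\log X)^{-A}$ for every $A>0$, uniformly in
$X\ge2$ and real $\theta$. The same bound follows for $\lambda$ on writing
$\lambda(n)=\sum_{d^2|n}\mu(n/d^2)$ and bounding the terms with $d>X^{1/4}$
trivially. The indicator of a residue class is an average of additive
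characters, and so
\begin{equation}\label{eq:dav}
\sum_{n\in I}\lambda(n)e(n\theta)\ll X(\log X)^{-A}
\end{equation}
uniformly over all real $\theta$ and all arithmetic progressions
$I\subset[-X,X]$.

We also need two elementary facts. For fixed $j\ge1$ we have
$\sum_{n\le X}\tau(n)^j\ll X(\log X)^{2^j-1}$. For a fixed non-square $D$,
Mertens's estimates (\cite{MV2}, Theorems 2.7 and 4.11) give
\begin{equation}\label{eq:mertens}
\sum_{2<p\le X}\left(1+\left(\frac Dp\right)\right)\frac{\log p}{p}=\log X+O(1).
\end{equation}

\subsection{A mean square}
The following bound is of Barban--Davenport--Halberstam type.

\begin{lem}\label{lem:ms}
Let $A>0$, $X\ge2$ and $M\ge1$, and let $H$ be a positive integer with
$HM\le X$. Then
\[
\sum_{|m|\le M}\sum_{|n|\le X}\left|\sum_{h=1}^H\lambda(n+hm)\right|^2
\ll HX\left(H+M+\frac{X}{(\log X)^A}\right).
\]
\end{lem}

\begin{proof}
Let $g$ equal $\lambda$ on $[-2X,2X]$ and $0$ elsewhere, and put
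$r(j)=\sum_n g(n)g(n+j)$. By Parseval's identity and (\ref{eq:dav}),
\[
\sum_j r(j)^2=\int_0^1\Big|\sum_n g(n)e(n\theta)\Big|^4d\theta
\ll\frac{X^2}{(\log X)^{2A+3}}\sum_n g(n)^2\ll\frac{X^3}{(\log X)^{2A+3}} .
\]
In the sum to be bounded, replace $\lambda$ by $g$, let $n$ run over $\Z$ and
expand the square. We get $\sum_m\sum_{h,h'}r((h-h')m)$. The terms with $m=0$ or
$h=h'$ contribute $O(X(H^2+HM))$. The others contribute at most
$2H\sum_{0<|j|\le X}\tau(|j|)\,|r(j)|$, which is $O(HX^2(\log X)^{-A})$ by
Cauchy's inequality.
\end{proof}

\section{The mean of $\lambda$ when $f$ has only linear factors}\label{sec:split}

\begin{thm}\label{thm:split}
Let $f$ be a product of three linear forms with integer coefficients. Then, for
every $\alpha>0$,
\[
\sum_{(x,y)\in S\cap L}\lambda(f(x,y))\ll\frac{N^2}{(\log N)^\alpha}.
\]
\end{thm}

\begin{proof}
By \S\ref{subs:normal}, we may assume that
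$\lambda(f(x,y))=a(x)b(y)\lambda(x+y)$ with $|a|,|b|\le1$. Let
$K=\lceil(\log N)^\alpha\rceil$. The coset $L$ is a union of $q\le K$ cosets of
$q\Z^2$. So, by \S\ref{subs:convex}, all but $O(N^2/K)$ points of $\Omega$ fall
into at most $K^3$ disjoint subsets $I\times J$, where $I$ and $J$ are
arithmetic progressions in $[-N,N]$. The sum over $I\times J$ equals
\[
\int_0^1\sum_{|n|\le2N}\lambda(n)e(-n\theta)\sum_{x\in I}a(x)e(x\theta)
\sum_{y\in J}b(y)e(y\theta)\,d\theta .
\]
By (\ref{eq:dav}), Cauchy's inequality and Parseval's identity, this is
$O(N^2/K^4)$.
\end{proof}

\section{The mean of $\lambda$ when $f$ has a quadratic factor}\label{sec:quad}

Let $f=y(x^2-Dy^2)$, where $D$ is not a square. We identify $\Z^2$ with the ring
$R=\Z[\sqrt D]$. For $z=x+y\sqrt D$ we write
\[
\bar z=x-y\sqrt D,\qquad \Nm z=z\bar z,\qquad \ell(z)=y,\qquad |z|=\max(|x|,|y|).
\]
Note that $|uv|\le(1+|D|)|u||v|$ and $|\ell(uv)|\le2|u||v|$. Our task is to sum
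$F(z)=\lambda(\Nm z)\lambda(\ell(z))$ over $\Omega$.

In the first lemma $N$ plays no role, and $S$ may be any convex set.

\begin{lem}\label{lem:bil}
Let $A>0$, and let $K,U,V\ge2$ satisfy
\[
q\le K\le(\log V)^A,\qquad U\ge K^2,\qquad V\ge K^5U .
\]
Then, for any real numbers $a_u$ and $b_v$ $(u,v\in R)$ with $|b_v|\le1$,
\[
\mathop{\sum_{|u|\le U}\sum_{|v|\le V}}_{uv\in\Omega}a_ub_v\lambda(\ell(uv))
\ll\Big(\sum_u a_u^2\Big)^{1/2}\frac{UV^2}{\sqrt K}.
\]
\end{lem}

\begin{proof}
By Cauchy's inequality in $v$, the square of the sum is
$\ll V^2\sum_{u,u'}|a_ua_{u'}C(u,u')|$, where
\[
C(u,u')=\sum_{v\in\Gamma}\lambda(\ell(uv))\lambda(\ell(u'v)),\qquad
\Gamma=\{v\in R:|v|\le V,\ uv\in\Omega,\ u'v\in\Omega\}.
\]
Since $2|a_ua_{u'}|\le a_u^2+a_{u'}^2$, it is enough to show that
\begin{equation}\label{eq:row}
\sum_{|u|\le U}|C(u,u')|\ll\frac{U^2V^2}{K}
\end{equation}
for each $u'$ with $0<|u'|\le U$. Write $u'=du_0$, where $d\in\Z$ and $u_0$ has
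coprime coordinates, and put $W=|u_0|$. Then
$\lambda(\ell(u'v))=\lambda(d)\lambda(\ell(u_0v))$.

Let $H=\lfloor V/(K^2U)\rfloor$. We shift $v$ by $hq\bar u$, where $1\le h\le H$.
This does not change $\ell(uv)$, because $u\bar u\in\Z$. The set $\Gamma$ is the
intersection of a convex subset of $[-V,V]^2$ with a union of cosets of $qR$,
and $|hq\bar u|\le V/K$. So, by \S\ref{subs:convex}, the shift alters $\Gamma$
in only $O(V^2/K)$ points. Averaging over $h$, we see that the left side of
(\ref{eq:row}) is at most $E+O(U^2V^2/K)$, where
\[
E=\sum_{|u|\le U}\sum_{|v|\le V}\left|\frac1H\sum_{h=1}^H
\lambda\big(\ell(u_0v)+hq\,\ell(u_0\bar u)\big)\right| .
\]

Put $n=\ell(u_0v)$ and $m=q\,\ell(u_0\bar u)$. Then $|n|\le X=2WV$ and
$|m|\le M=2qWU$, and $HM\le X$. The kernel of $v\mapsto\ell(u_0v)$ is
$\Z\bar u_0$. Hence each $n$ comes from at most $1+2V/W\le3V/W$ values of $v$,
and likewise each $m$ comes from at most $3U/W$ values of $u$. Cauchy's
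inequality and Lemma \ref{lem:ms} now give
\begin{align*}
E^2&\ll U^2V^2\cdot\frac{UV}{W^2}\cdot\frac XH
\left(H+M+\frac{X}{(\log X)^{4A}}\right)\\
&\ll U^4V^4\left(\frac1{UW}+\frac qH+\frac{V}{UH(\log V)^{4A}}\right).
\end{align*}
Since $H\asymp V/(K^2U)\ge K^3$, each term in the last bracket is $O(K^{-2})$.
This proves (\ref{eq:row}).
\end{proof}

Let $p>2|D|$ be a prime. For each root $\rho$ of $\rho^2\equiv D\pmod p$, the set
\[
\fp=\{x+y\sqrt D\in R:\ x+\rho y\equiv0\pmod p\}
\]
is an ideal of index $p$ in $R$. There are $1+(\frac Dp)$ such ideals for each
$p$. The next lemma lets us divide by $\fp$, whether or not it is principal.

\begin{lem}\label{lem:div}
For each such $\fp$, there are $u\in\fp$ and $k\in\Z$ with
\[
|u|\le\sqrt p,\qquad \Nm u=kp,\qquad 0<|k|\le1+|D| .
\]
The equation $uv=kz$ is a bijection between the elements $z\in\fp$ and the
elements $v\in R$ with $uv\in kR$. Under this bijection,
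\[
|v|\le(1+|D|)\frac{|z|}{\sqrt p},\qquad F(z)=-\lambda(\Nm v)\lambda(\ell(uv)).
\]
\end{lem}

\begin{proof}
If $z=x+y\sqrt D$ and $u=s+t\sqrt D$ lie in $\fp$, then $x\equiv-\rho y$ and
$s\equiv-\rho t$ modulo $p$, and so
\begin{equation}\label{eq:prod}
z\bar u=(xs-Dyt)+(ys-xt)\sqrt D\in pR .
\end{equation}
More than $p$ elements of $R$ have both coordinates in $[0,\sqrt p]$, so two of
them are congruent modulo $\fp$. Let $u$ be their difference. Then $\Nm u\ne0$,
$|\Nm u|\le(1+|D|)p$ and, by (\ref{eq:prod}), $p\mid\Nm u$. This defines $k$.

For $z\in\fp$, the solution of $uv=kz$ is $v=z\bar u/p$. It lies in $R$ by
(\ref{eq:prod}) and has the stated size. Conversely, if $uv=kz$ with $v,z\in R$,
then $kz\in\fp$, and so $z\in\fp$, as $p\nmid k$. Finally,
$k\,\Nm z=p\,\Nm v$ and $k\,\ell(z)=\ell(uv)$, which gives the formula for
$F(z)$.
\end{proof}

Now fix $\alpha>0$, assume as we may that $q\le(\log N)^\alpha$, and set
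\[
K=(\log N)^{2\alpha+2},\qquad T=K^6,\qquad Y=\log\big((1+|D|)N^2\big).
\]
Let $\mathscr P$ be the set of the ideals $\fp$ above for which
$T<p\le N/T$ or $NT<p\le N^2/T$. Define
\[
w(z)=\sum_{\fp\in\mathscr P:\ z\in\fp}\log p .
\]

\begin{lem}\label{lem:weight}
We have
\[
\sum_{z\in\Omega\setminus\{0\}}|Y-w(z)|\ll
\frac{\Area(S)}q\log\log N+\frac{N^2\log N}{\sqrt T}.
\]
\end{lem}

\begin{proof}
Let $z\in\Omega\setminus\{0\}$. If $z\in\fp$, then $p\mid\Nm z$. If $z$ lies in
both ideals belonging to $p$, then $z\in pR$, and $p^2\mid\Nm z$. Hence
$w(z)\le\log|\Nm z|\le Y$, and we may drop the absolute values.

Let $\fp\in\mathscr P$. Since $p>q$, the set $L\cap\fp$ is a coset of a lattice
of index $pq$. With $u$ as in Lemma \ref{lem:div}, this lattice contains the
independent vectors $qu$ and $qu\sqrt D$, whose lengths are at most
$|D|q\sqrt p\le N$. By (\ref{eq:count}),
\[
\#(\Omega\cap\fp\setminus\{0\})=\frac{\Area(S)}{pq}+O\Big(\frac N{\sqrt p}\Big),
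\qquad \#(\Omega\setminus\{0\})=\frac{\Area(S)}q+O(N).
\]
Therefore the sum in the statement equals
\[
\frac{\Area(S)}q\Big(Y-\sum_{\fp\in\mathscr P}\frac{\log p}p\Big)
+O\Big(N\log N\sum_{n\le N^2/T}\frac1{\sqrt n}\Big).
\]
By (\ref{eq:mertens}), the sum over $\mathscr P$ is
$2\log(N/T^2)+O(1)=Y+O(\log\log N)$.
\end{proof}

\begin{thm}\label{thm:quad}
Let $f$ be the product of a linear form and an irreducible quadratic form, both
with integer coefficients. Then, for every $\alpha>0$,
\[
\sum_{(x,y)\in S\cap L}\lambda(f(x,y))\ll
\frac{\log\log N}{\log N}\,\frac{\Area(S)}{[\Z^2:L]}+\frac{N^2}{(\log N)^\alpha}.
\]
\end{thm}

\begin{proof}
By \S\ref{subs:normal}, we may take $f=y(x^2-Dy^2)$. By Lemma \ref{lem:div},
\begin{equation}\label{eq:weighted}
\sum_{z\in\Omega}w(z)F(z)=-\sum_{\fp\in\mathscr P}\log p
\sum_{v\in R:\ uv\in k\Omega}\lambda(\Nm v)\lambda(\ell(uv)),
\end{equation}
where $u$ and $k$ depend on $\fp$. Split $\mathscr P$ into $O(\log N)$ classes,
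in each of which $k$ is fixed and $P<p\le2P$ for some
$P\in[T,N/T]\cup[NT,N^2/T]$.

Within a class, $u$ determines $p$, and so comes from at most two ideals. Thus
the class contributes a bilinear form as in Lemma \ref{lem:bil}, with
$a_u\ll\log N$, $b_v=\lambda(\Nm v)$,
\[
U=\sqrt{2P},\qquad V=(1+|D|)N/\sqrt P,
\]
and $k\Omega=kS\cap kL$ in place of $\Omega$. The index of $kL$ is $k^2q\le K$.
The smaller of $U$, $V$ is at least $\sqrt T=K^3$. The larger is at least
$\sqrt N$, and exceeds the smaller by a factor $\gg T=K^6$. So Lemma
\ref{lem:bil} applies with $A=2\alpha+3$, after exchanging $u$ and $v$ if $U>V$.
It shows that the class contributes $O(U^2V^2K^{-1/2}\log N)$.

Since $UV\ll N$, the sum (\ref{eq:weighted}) is $O(N^2K^{-1/2}(\log N)^2)$.
By Lemma \ref{lem:weight}, it follows that
\[
Y\sum_{z\in\Omega}F(z)\ll\frac{\Area(S)}q\log\log N+\frac{N^2(\log N)^2}{\sqrt K}.
\]
Divide by $Y\asymp\log N$ and recall that $\sqrt K=(\log N)^{\alpha+1}$.
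\end{proof}

Theorems \ref{thm:split} and \ref{thm:quad} together establish (\ref{eq:main}).

\section{A sharper bound}\label{sec:sharp}

The first term in (\ref{eq:main}) is the price of the primes left out of
$\mathscr P$. It can be avoided, because (\ref{eq:dav}) controls linear sums
slightly beyond the gap at $p\approx N$. We have not found the resulting bound
in the literature, although for a definite quadratic factor it may also be
within reach of the methods of \cite{FI,LSX}.

\begin{thm}\label{thm:sharp}
Let $f\in\Z[x,y]$ be a reducible cubic form. Then, for every $\alpha>0$,
\[
\sum_{(x,y)\in S\cap L}\lambda(f(x,y))\ll\frac{N^2}{(\log N)^\alpha}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:split} and \S\ref{subs:normal}, we may take
$f=y(x^2-Dy^2)$. Since $\alpha$ is arbitrary, \S\ref{subs:convex} allows us to
assume that $S$ is a product $I\times J$ of intervals and that
$q\le(\log N)^\alpha$. This time let $K=(\log N)^{2\alpha+66}$ and $T=K^6$.

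Gothic letters now denote non-zero ideals of the ring of integers of
$\Q(\sqrt D)$, and $\mu$, $\tau$ and Dirichlet convolution are extended to
them. The ideal $(n)$ has at most $\tau(n)^2$ divisors, and $\fa$ divides
$(\Nm\fa)$. Hence
\begin{equation}\label{eq:tau}
\sum_{\Nm\fa\le X}\tau(\fa)^2\le\sum_{n\le X}\tau(n)^6\ll X(\log X)^{63}.
\end{equation}
An ideal has $O(\log N)$ generators in $\Omega$, since the ratio of two of them
is a unit whose conjugates are $O(N^2)$.

For a function $\phi$ on ideals, put
$\Sigma(\phi)=\sum_{z\in\Omega\setminus\{0\}}\phi((z))\lambda(\ell(z))$. We must
bound $\Sigma(\psi)$, where $\psi(\fa)=\lambda(\Nm\fa)$. Let $\psi_1$ and $\mu_1$
be the restrictions of $\psi$ and $\mu$ to norms at most $NT$ and $T$,
respectively. Let $\psi_2=\psi-\psi_1$ and $\beta=(\mu-\mu_1)*1$. As $\mu*1$ is
the identity for convolution, we have Vaughan's identity
\[
\psi=\psi_1+(\psi*1)*\mu_1-\psi_1*\mu_1*1+\psi_2*\beta .
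\]

\emph{The first two terms.} The function $\psi*1$ vanishes unless the norm is a
square. So these terms are supported on norms that are at most $NT$ or of the
form $jn^2$ with $j\le T$. There are $O(NT)$ such integers up to $(1+|D|)N^2$.
By the divisor bound and our count of generators, the contribution is
$O(N^{1+\epsilon})$.

\emph{The third term.} We have
$\Sigma(\psi_1*\mu_1*1)=\sum_\fa c_\fa\sum_{z\in\Omega\cap\fa}\lambda(\ell(z))$,
where $\Nm\fa\le NT^2$ and $c_\fa\ll T^2$. If $L\cap\fa$ is not empty, it is a
lattice coset, which we write in the form (\ref{eq:herm}). Here $m$ is the least
positive rational integer in the underlying lattice, so $m\in\fa$ and
$m\le q\,\Nm\fa\le NT^3$. Detect the congruence in (\ref{eq:herm}) by additive
characters and apply (\ref{eq:dav}) to the sum over $y$. This gives
\[
\sum_{z\in\Omega\cap\fa}\lambda(\ell(z))
\ll\frac{N}{(\log N)^A}\cdot\frac1m\sum_{j\bmod m}\Big|\sum_{x\in I}e\Big(\frac{jx}m\Big)\Big|
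\ll\frac{N}{(\log N)^A}\Big(\frac Nm+\log N\Big).
\]
The last expression is $O(N^2T^3m^{-1}(\log N)^{1-A})$, and each $m$ comes from
at most $\tau(m)^2$ ideals $\fa$. The total is $O(N^2T^5(\log N)^{5-A})$, which
is acceptable for $A$ large.

\emph{The fourth term.} We have
\[
\Sigma(\psi_2*\beta)=\sum_{T<\Nm\fb\le(1+|D|)N/T}\beta(\fb)
\sum_{z\in\Omega\cap\fb\setminus\{0\}}\psi_2\big((z)\fb^{-1}\big)\lambda(\ell(z)).
\]
As in Lemma \ref{lem:div}, choose $u\in\fb\cap R$ with $0<|u|\le\sqrt{\Nm\fb}$.
Then $(u)=\fb\fc$ with $\Nm\fc\le1+|D|$. Fix a positive integer $k$, depending
only on $D$, such that $k\fc^{-1}\subset R$ for all these $\fc$, and substitute
$v=kz/u$. The conditions $z\in\fb$ and $z\in\Omega$ become $v\in k\fc^{-1}$ and
$uv\in k\Omega$. Moreover,
\[
(z)\fb^{-1}=(v/k)\fc,\qquad \lambda(\ell(z))=\lambda(k)\lambda(\ell(uv)),\qquad
|v|\ll N/\sqrt{\Nm\fb}.
\]
Fix $\fc$ and a range $P<\Nm\fb\le2P$, where $T\le P\ll N/T$. Then $u$
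determines $\fb$. Lemma \ref{lem:bil} applies with $U=\sqrt{2P}$,
$V\asymp N/\sqrt P$ and $a_u=\beta(\fb)$, and with $b_v=\psi_2((v/k)\fc)$ for
non-zero $v\in k\fc^{-1}$ and $b_v=0$ otherwise. Since $|\beta|\le\tau$,
(\ref{eq:tau}) gives $\sum a_u^2\ll U^2(\log N)^{63}$. Summing over the
$O(\log N)$ choices of $\fc$ and $P$, we obtain
$O(N^2K^{-1/2}(\log N)^{33})=O(N^2(\log N)^{-\alpha})$.
\end{proof}

\end{document}
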